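\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Ex}{\operatorname{\mathbb{E}}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Quasirandom Load Balancing Without Unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short analysis of diffusion algorithms for indivisible tokens whose
accumulated rounding error on each edge never exceeds~$\Lambda$. Friedrich,
Gairing and Sauerwald proved that such algorithms stay within $\Oh(\Lambda)$ of
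the idealized process on torus graphs of constant dimension, and within
$\Oh(\Lambda\log^{3/2}n)$ on the hypercube with $n$ vertices.

We derive both theorems from one bound: on any Cayley graph of degree $\Delta$
of a finite abelian group, the deviation is at most $8\Lambda\Delta^{3/2}$. The
proof is self-contained. It consists of a summation by parts and a second
moment calculation.
\end{abstract}

\section{Introduction}

In diffusive load balancing, adjacent nodes of a network repeatedly exchange a
fixed fraction of their load difference. If load is divisible, this is a linear
iteration, called the \emph{idealized} process. If load comes in indivisible
tokens, all flows must be rounded, and one asks how far the rounding can drive
the loads from their idealized values~\cite{RSW98}.

Friedrich, Gairing and Sauerwald~\cite{FGS12} proposed to round so that the
errors on each edge always sum to at most $\Lambda$ in absolute value. Their
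\emph{quasirandom algorithm} achieves $\Lambda=1/2$. They bounded the resulting
deviation by $\Oh(\Lambda)$ on torus graphs of constant dimension with
arbitrary side lengths \cite[Thm.~5.4]{FGS12}, and by
$\Oh(\Lambda\log^{3/2}n)$ on the hypercube \cite[Thm.~4.2]{FGS12}.

\paragraph{Our Results}
We prove both theorems by a single elementary argument. It gives a deviation of
at most $8\Lambda\Delta^{3/2}$ on every abelian Cayley graph of degree $\Delta$,
for all initial loads and at all times (Theorem~\ref{thm:main}). The
$d$-dimensional torus has $\Delta\le 2d$ (Corollary~\ref{cor:torus}), and the
hypercube has $\Delta=\log_2 n$ (Corollary~\ref{cor:cube}). In particular, the
dimension of the torus no longer has to be constant.

\paragraph{Our Techniques}
The deviation is a sum of rounding errors, weighted by differences of
transition probabilities of a random walk. The analysis in~\cite{FGS12} treats
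one edge at a time, and needs weights that change direction only a few times as
a function of time. On the hypercube, it proves unimodality by factoring
first-passage distributions, and then estimates the maxima by a balls-and-bins
argument. On the torus, it lifts the walk to $\Z^d$ and combines a local central
limit theorem, a tail bound, and Gaussian estimates of Cooper and
Spencer~\cite{CS06}.

We sum by parts in time, and then treat one time step at a time, adding up over
all edges. What has to be bounded is the $\ell_1$-norm of a third difference of
the distribution of the walk after $s$ steps. Such a difference is obtained by
giving a mean-zero weight to three steps of the walk. As the steps commute, any
three will do. Different choices give uncorrelated weights, so averaging over
all of them gains a factor of order $s^{-3/2}$, which is summable. No individual
transition probability is ever estimated.

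\paragraph{Related Work}
Expressing the deviation through weighted rounding errors goes back to Rabani,
Sinclair and Wanka~\cite{RSW98}. Summation by parts is already used
in~\cite[Lem.~3.6]{FGS12}, there in order to exploit unimodality. Akbari and
Berenbrink~\cite{AB13} carried the torus and hypercube bounds over to rotor
walks by a reduction to~\cite{FGS12}. We are not aware of an earlier proof of
the two theorems by a different method.

Closest to our first step is the work of Berenbrink, Klasing, Kosowski,
Mallmann-Trenn and Uzna\'nski~\cite{BKKMU15} on general regular graphs. They too
work with cumulative flows and with differences of consecutive powers of the
diffusion matrix~$\bP$. Their bounds for cumulatively fair algorithms grow with
the size of the graph. The estimate $\|\bP^{s}-\bP^{s+1}\|=\Oh(s^{-1/2})$ for
lazy chains, which we reprove in passing, is classical
(see~\cite[Ch.~5]{LPW09}).

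Our second step, Lemma~\ref{lem:average}, is a smoothness inequality for
convolution powers. Inequalities of this kind on abelian groups were proved by
Roos~\cite[Sec.~4.1]{Roos10}, using Krawtchouk polynomials and Cauchy--Schwarz.
The calculation in our proof is Hoeffding's~\cite{Hoe48} for the variance of a
degenerate $U$-statistic. We claim no novelty for these tools. Our contribution
is the observation that they replace both analyses of~\cite{FGS12}.

\paragraph{Organization of the paper}
Section~\ref{sec:model} recalls the model, and Section~\ref{sec:basic} performs
the summation by parts. Section~\ref{sec:cayley} proves the general bound, which
Section~\ref{sec:special} specializes to torus graphs and hypercubes.

\section{Model and algorithms}
\label{sec:model}

We use the model of~\cite{FGS12}. Let $G=(V,E)$ be a $\Delta$-regular graph with
$n$ vertices, and write $i\sim j$ if $\{i,j\}\in E$. The diffusion matrix $\bP$
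has entries $\bP_{i,i}=1/2$ and $\bP_{i,j}=1/(2\Delta)$ for $i\sim j$, and is
zero elsewhere. Put $\bL:=\bI-\bP$. Vectors are columns, and $\|\cdot\|$ denotes
the maximum norm as well as the matrix norm it induces.

\paragraph{The idealized process}
Starting from a load vector $x^{(0)}$, the idealized load after $t$ steps is
$\xi^{(t)}:=\bP^t x^{(0)}$.

\paragraph{The discrete process}
In step $t$, an integral flow $\Phi^{(t)}_{i,j}=-\Phi^{(t)}_{j,i}$ passes from
$i$ to each neighbor $j$, so that
$x^{(t)}_i=x^{(t-1)}_i-\sum_{j\sim i}\Phi^{(t)}_{i,j}$. In terms of the rounding
errors
$e^{(t)}_{i,j}:=\big(x^{(t-1)}_i-x^{(t-1)}_j\big)/(2\Delta)-\Phi^{(t)}_{i,j}$,
this reads
\begin{equation}\label{eq:step}
  x^{(t)}_i=(\bP x^{(t-1)})_i+\sum_{j\sim i}e^{(t)}_{i,j}.
\end{equation}
The \emph{accumulated rounding errors}
$A^{(t)}_{i,j}:=\sum_{s=1}^t e^{(s)}_{i,j}$ satisfy
$A^{(t)}_{i,j}=-A^{(t)}_{j,i}$. We say that they are at most $\Lambda$ if
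$|A^{(t)}_{i,j}|\le\Lambda$ for all $t$ and all $i\sim j$. The quasirandom
algorithm rounds each flow up or down, whichever makes $|A^{(t)}_{i,j}|$
smaller, with ties broken arbitrarily. The \emph{deviation} at time $t$ is
$\|x^{(t)}-\xi^{(t)}\|$.

\section{Basic method}
\label{sec:basic}

We first express the deviation through the accumulated errors. Let
$r^{(t)}_i:=\sum_{j\sim i}A^{(t)}_{i,j}$.

\begin{lem}\label{lem:parts}
For all $t\ge0$,
\[
  x^{(t)}-\xi^{(t)}=r^{(t)}-\sum_{s=1}^{t}\bL\bP^{s-1}r^{(t-s)}.
\]
\end{lem}

\begin{proof}
Equation~\eqref{eq:step} says that $x^{(t)}=\bP x^{(t-1)}+r^{(t)}-r^{(t-1)}$.
Hence $w^{(t)}:=x^{(t)}-\xi^{(t)}-r^{(t)}$ satisfies $w^{(0)}=0$ and
$w^{(t)}=\bP w^{(t-1)}-\bL r^{(t-1)}$. Iterating this recursion gives the claim.
\end{proof}

\section{Analysis on abelian Cayley graphs}
\label{sec:cayley}

\begin{defi}
Let $V$ be a finite abelian group, and let $S\subseteq V\setminus\{0\}$ be
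non-empty with $S=-S$. The \emph{abelian Cayley graph} given by $V$ and $S$ joins
$i$ to $i+g$ for all $i\in V$ and $g\in S$. Its degree is $\Delta=|S|$.
\end{defi}

\begin{thm}\label{thm:main}
Consider a discrete process with accumulated rounding errors at most $\Lambda$
on an abelian Cayley graph of degree $\Delta$. For every initial load vector and
every $t\ge0$,
\[
  \|x^{(t)}-\xi^{(t)}\|\le 8\Lambda\Delta^{3/2}.
\]
\end{thm}

For $g\in V$, define the shift $\bT_g$ by $(\bT_g y)_i:=y_{i+g}$, and put
$\bD_g:=\bT_g-\bI$. Then $\|\bT_g\|=1$ and $\bT_g\bT_{g'}=\bT_{g+g'}$. Let
$Z_1,Z_2,\ldots$ be independent steps of the lazy random walk: each is $0$ with
probability $1/2$, and equals any given $g\in S$ with probability $1/(2\Delta)$.
Thus
\[
  \bP=\Ex[\bT_{Z_1}],\qquad
  \bL=\frac12\,\bI-\frac1{2\Delta}\sum_{g\in S}\bT_g,
\]
and all these matrices commute.

\subsection{Averaging over the steps of the walk}

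For a weight function $h\colon(S\cup\{0\})^k\to\R$, set
\[
  \bM(h):=\Ex\big[h(Z_1,\ldots,Z_k)\,\bT_{Z_1+\cdots+Z_k}\big],
  \qquad
  \sigma^2(h):=\Ex\big[h(Z_1,\ldots,Z_k)^2\big].
\]
Call $h$ \emph{centered} if, for each $j$, the expectation of
$h(Z_1,\ldots,Z_k)$ over $Z_j$ is zero for all values of the other arguments.

\begin{lem}\label{lem:average}
If $h$ is centered and has $k$ arguments, then for all $m\ge k$,
\[
  \big\|\bM(h)\,\bP^{m-k}\big\|^2\le\sigma^2(h)\Big/\binom mk .
\]
\end{lem}

\begin{proof}
Let $W:=Z_1+\cdots+Z_m$. For $J=\{j_1<\cdots<j_k\}\subseteq\{1,\ldots,m\}$, let
$h_J:=h(Z_{j_1},\ldots,Z_{j_k})$. The steps are independent and the shifts
commute, so for every such $J$,
\[
  \Ex[h_J\,\bT_W]
  =\Ex\Big[h_J\prod_{j\in J}\bT_{Z_j}\Big]\prod_{j\notin J}\Ex[\bT_{Z_j}]
  =\bM(h)\,\bP^{m-k}.
\]
If $U$ is the average of the $\binom mk$ variables $h_J$, it follows that
\[
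  \big\|\bM(h)\,\bP^{m-k}\big\|=\big\|\Ex[U\,\bT_W]\big\|
  \le\Ex|U|\le\sqrt{\Ex[U^2]}.
\]
For $J\ne J'$, pick $j\in J\setminus J'$ and take the expectation over $Z_j$
first. As $h$ is centered, this gives $\Ex[h_Jh_{J'}]=0$. Therefore
$\Ex[U^2]=\sigma^2(h)/\binom mk$.
\end{proof}

\begin{lem}\label{lem:decay}
For all $g\in S$ and $s\ge1$,
\[
  \big\|\bD_g\bL\bP^{s-1}\big\|
  \le\min\big\{2s^{-1/2},\;5\Delta s^{-3/2}\big\}.
\]
\end{lem}

\begin{proof}
Let $p(0):=1$ and $p(z):=-1$ for $z\in S$. Then $p$ is centered, $\bM(p)=\bL$
and $\sigma^2(p)=1$. Lemma~\ref{lem:average} with $k=1$ and $m=s$ gives
$\|\bL\bP^{s-1}\|\le s^{-1/2}$. Since $\|\bD_g\|\le2$, the first bound follows.

For the second bound, define weights $f$ and $q$ by
\begin{gather*}
  f(0):=-2,\qquad f(g):=2\Delta,\\
  q(0,0):=1,\qquad q(z,0)=q(0,z):=-1,\qquad q(z,-z):=\Delta
  \qquad\text{for all }z\in S,
\end{gather*}
all other values being zero. Then $f$ is centered, $\bM(f)=\bD_g$ and
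$\sigma^2(f)=2+2\Delta\le4\Delta$. The symmetric weight $q$ is centered as well,
because $\Ex[q(0,Z_1)]=\frac12-\frac12=0$ and
$\Ex[q(z,Z_1)]=-\frac12+\frac{\Delta}{2\Delta}=0$ for $z\in S$. Adding up its
three kinds of values, we find
\[
  \bM(q)=\frac14\,\bI-\frac1{2\Delta}\sum_{z\in S}\bT_z+\frac14\,\bI=\bL,
  \qquad
  \sigma^2(q)=\frac14+\frac12+\frac\Delta4\le\Delta.
\]
So $h(z_1,z_2,z_3):=f(z_1)\,q(z_2,z_3)$ is centered, and by independence
$\bM(h)=\bD_g\bL$ and $\sigma^2(h)\le4\Delta^2$. Lemma~\ref{lem:average} with
$k=3$ and $m=s+2$ yields
\[
  \big\|\bD_g\bL\bP^{s-1}\big\|^2\le4\Delta^2\Big/\binom{s+2}{3}
  \le24\Delta^2s^{-3}.\qedhere
\]
\end{proof}

\subsection{Analysis of the discrete process}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g\in S$, let $a^{(t,g)}$ be the vector with entries
$a^{(t,g)}_i:=A^{(t)}_{i-g,i}$, so that $\|a^{(t,g)}\|\le\Lambda$. By
antisymmetry, $(\bD_g a^{(t,g)})_i=A^{(t)}_{i,i+g}+A^{(t)}_{i,i-g}$. Summing over
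$g\in S=-S$ gives
\[
  r^{(t)}=\frac12\sum_{g\in S}\bD_g\,a^{(t,g)}\qquad\text{for all }t\ge0.
\]
We insert this into Lemma~\ref{lem:parts}, apply Lemma~\ref{lem:decay}, and
bound the two resulting sums by integrals:
\begin{align*}
  \|x^{(t)}-\xi^{(t)}\|
  &\le\Lambda\Delta+\frac\Lambda2\sum_{g\in S}\sum_{s=1}^{t}
      \big\|\bD_g\bL\bP^{s-1}\big\|\\
  &\le\Lambda\Delta+\frac{\Lambda\Delta}2
      \bigg(\sum_{s=1}^{\Delta}2s^{-1/2}+\sum_{s>\Delta}5\Delta s^{-3/2}\bigg)\\
  &\le\Lambda\Delta+\frac{\Lambda\Delta}2\big(4\sqrt\Delta+10\sqrt\Delta\big)
   \le8\Lambda\Delta^{3/2}.\qedhere
\end{align*}
\end{proof}

\section{Torus graphs and hypercubes}
\label{sec:special}

We now read off Theorems~5.4 and~4.2 of~\cite{FGS12}. Let $u_1,\ldots,u_d$ denote
the unit vectors.

\begin{cor}\label{cor:torus}
On a $d$-dimensional torus with arbitrary side lengths $n_1,\ldots,n_d$, every
discrete process with accumulated rounding errors at most $\Lambda$ has
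deviation at most $8\Lambda(2d)^{3/2}$, for all initial loads and at all times.
For constant $d$, this is $\Oh(\Lambda)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $V=\Z_{n_1}\times\cdots\times\Z_{n_d}$ and
$S=\{\pm u_1,\ldots,\pm u_d\}\setminus\{0\}$.
\end{proof}

\begin{cor}\label{cor:cube}
On the hypercube with $n=2^d$ vertices, every discrete process with accumulated
rounding errors at most $\Lambda$ has deviation at most
$8\Lambda(\log_2n)^{3/2}$, for all initial loads and at all times. For a
suitable initial load, the quasirandom algorithm can have deviation
$(\log_2n)/2$.
\end{cor}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:main} with $V=\Z_2^d$ and
$S=\{u_1,\ldots,u_d\}$.

For the lower bound we adapt the example in~\cite{FGS12}, splitting the vertices
by parity rather than by their first bit. Place $d$ tokens on each vertex with
an even number of ones, and none elsewhere. Every edge then has fractional flow
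$1/2$ from its even to its odd end, so $\xi^{(1)}_i=d/2$ for all $i$. Each
rounding decision in the first step is a tie. If all these flows are rounded up,
the even vertices lose all their tokens, and the deviation is $d/2$.
\end{proof}

\section{Conclusions}

The torus and hypercube bounds for quasirandom load balancing have a common
cause. Because the steps of the walk commute, the accumulated errors of $s$
rounds ago contribute only
$\Oh(\Lambda\Delta\min\{s^{-1/2},\Delta s^{-3/2}\})$ to the present deviation.
The gap between $\log n$ and $\log^{3/2}n$ for the quasirandom algorithm on the
hypercube is not addressed here. Another natural question is which graphs
without a commutative structure admit a summable bound of this kind.

\begin{thebibliography}{9}

\bibitem{AB13}
H.~Akbari and P.~Berenbrink.
Parallel rotor walks on finite graphs and applications in discrete load
balancing.
In \emph{25th ACM Symposium on Parallelism in Algorithms and Architectures
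(SPAA'13)}, 2013.

\bibitem{BKKMU15}
P.~Berenbrink, R.~Klasing, A.~Kosowski, F.~Mallmann-Trenn, and P.~Uzna\'nski.
Improved analysis of deterministic load-balancing schemes.
In \emph{ACM Symposium on Principles of Distributed Computing (PODC'15)}, 2015.
arXiv:1404.4344.

\bibitem{CS06}
J.~Cooper and J.~Spencer.
Simulating a random walk with constant error.
\emph{Combinatorics, Probability \& Computing}, 15:815--822, 2006.

\bibitem{FGS12}
T.~Friedrich, M.~Gairing, and T.~Sauerwald.
Quasirandom load balancing.
\emph{SIAM Journal on Computing}, 41(4):747--771, 2012.
References are to the version arXiv:1006.3302.

\bibitem{Hoe48}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\emph{Annals of Mathematical Statistics}, 19(3):293--325, 1948.

\bibitem{LPW09}
D.~A. Levin, Y.~Peres, and E.~L. Wilmer.
\emph{Markov Chains and Mixing Times}.
AMS, 2009.

\bibitem{RSW98}
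Y.~Rabani, A.~Sinclair, and R.~Wanka.
Local divergence of Markov chains and the analysis of iterative load balancing
schemes.
In \emph{39th IEEE Symposium on Foundations of Computer Science (FOCS'98)},
pages 694--705, 1998.

\bibitem{Roos10}
B.~Roos.
Closeness of convolutions of probability measures.
\emph{Bernoulli}, 16(1):23--50, 2010.
arXiv:0811.0622.

\end{thebibliography}
\end{document}
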